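\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Comment}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}

\title{Rank Inequalities and Communication Costs of\\ Fast Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the communication cost of Strassen's algorithm is forced by its
multiplications alone. On a machine with $M$ words of fast memory, any program
that performs these $n^{\lg 7}$ multiplications reads at least
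$\frac{3}{\sqrt7}\bigl(\frac{n}{\sqrt M}\bigr)^{\lg 7}M-3M$ words. The program may
obtain the operands and combine the products in any way, and may recompute any
value. Earlier tight bounds assume the recursive pattern of additions. The best
earlier bound for arbitrary additions was smaller by a factor of about $M^{0.18}$
and excluded recomputation. The proof rests on a sharp inequality: a set of
Strassen's multiplications whose left and right operands span spaces of
dimensions $a$ and $b$ has at most $(ab)^{\log_{16}7}$ elements.

We also prove the bound $\Omega\bigl(\bigl(\frac{n}{\sqrt M}\bigr)^{\omega_0}M\bigr)$,
with recomputation, for every recursive algorithm of exponent $\omega_0$ whose
base case has linearly independent products. For fast algorithms this was known
for $2\times2$ base cases. Both sequential bounds are tight up to a constant
factor, and both extend to parallel machines.
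\end{abstract}

\section{Introduction}

The running time of a matrix computation often depends more on the data it moves
than on the arithmetic it performs. A communication lower bound tells us when to
stop looking for a better implementation, and it does so only for the
implementations it covers.

Ballard, Demmel, Holtz, and Schwartz \cite{BDHS} proved that Strassen's algorithm
\cite{Strassen} moves $\Omega((n/\sqrt M)^{\lg7}M)$ words between a fast memory of
size $M$ and a slow memory. Their theorem covers every order of evaluating the
recursive computation graph in which no vertex is evaluated twice. A programmer
has more freedom than this. Sums can be regrouped across levels of the recursion,
bases can be changed, and values can be recomputed instead of stored. We prove
that no combination of these changes lowers the cost by more than a constant
factor.

\subsection{Communication model}\label{sec:model}

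Fix a field $\F$. The entries of the $n\times n$ input matrices $A$ and $B$ are
indeterminates, and a word stores one element of the field $K=\F(A,B)$ of rational
functions in them. A sequential machine has $M$ words of fast memory and an
unbounded slow memory. A \emph{program} is a finite sequence of instructions. A
\emph{read} copies a word from slow to fast memory, and a \emph{write} copies one
back. An \emph{operation} places in fast memory the sum, difference, product, or
quotient of two arguments, each a constant from $\F$ or a word of fast memory. A
program \emph{holds} a value if that value is in fast memory at some moment.

The same value may be computed any number of times. Our lower bounds count only
reads, and they allow arbitrary initial contents of both memories. In particular,
they remain true if writes are free and every linear combination of the inputs is
precomputed in slow memory. A red--blue pebbling \cite{HK} of an arithmetic
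computation graph is a program in this sense.

In the parallel model there are $p$ processors, each with a local memory of $M$
words, and receiving a word plays the role of a read. We bound the largest number
of words received by one processor. This also bounds the cost along the critical
path used in \cite{BDHS}. In both models, dividing by the maximal message length
$M$ gives a bound on the number of messages.

\subsection{Recursive Algorithms and Their Implementations}

An \emph{$(n_0,m)$-scheme}, where $n_0\ge2$, consists of linear forms
$u_1,\dots,u_m$ and $v_1,\dots,v_m$ on $n_0\times n_0$ matrices such that every
entry of $XY$ is a linear combination of the products $u_i(X)v_i(Y)$. Its exponent
is $\omega_0=\log_{n_0}m$. The scheme is \emph{irredundant} if these $m$ bilinear
forms are linearly independent. Otherwise one of them can be deleted, leaving a
scheme with a smaller exponent. Strassen's $(2,7)$-scheme is recalled in
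Appendix~\ref{app}.

Applying a scheme blockwise generates a \emph{recursion tree}. The root carries
the pair $(A,B)$. A node of size $q>1$ carries a pair $(X,Y)$ of $q\times q$
matrices, and its children carry the pairs $(u_i(X),v_i(Y))$ of size $q/n_0$. We
call $XY$ the \emph{subproduct} of the node. We take $n=n_0^k$, so there are
$m^k=n^{\omega_0}$ leaves. A leaf carries a linear form in $A$ and a linear form
in $B$, its \emph{left} and \emph{right operands}. The leaves are the
\emph{multiplications} of the algorithm.

\begin{definition}
A program \emph{performs} a multiplication if at some moment its fast memory
contains nonzero scalar multiples of both operands.
\end{definition}

This definition places no condition on how the operands arise or on what is done
with the product. It corresponds to the usual meaning of ``classical algorithm''
in this subject, namely any program that performs the $n^3$ multiplications
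$A_{il}B_{lj}$.

\subsection{Previous Work}

The bound $\Omega(n^3/\sqrt M)$ for the classical algorithm is due to Hong and
Kung \cite{HK}. Irony, Toledo, and Tiskin \cite{ITT} derived it, together with its
parallel version, from the Loomis--Whitney inequality \cite{LW}.

For fast algorithms, one line of work analyzes the recursive computation graph.
The edge expansion argument of \cite{BDHS} applies to Strassen's scheme and to
every scheme with a connected decoding graph. Scott, Holtz, and Schwartz
\cite{SHS} and Scott \cite{Scott} reached wider classes of recursive algorithms by
path routing. These results exclude recomputation. Bilardi and De~Stefani
\cite{BD} allowed recomputation for Strassen's graph. Their result was extended to
other fast algorithms with $2\times2$ base case by Nissim and Schwartz \cite{NS},
and to hybrids of those with the classical algorithm by De~Stefani \cite{DS}. We
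know of no tight bound with recomputation for general base cases.

A second line of work fixes only the multiplications. Solomonik, Demmel, and
Hoefler \cite{SDH} bound the communication of a bilinear algorithm through the
ranks of sets of its operands. Ju, Zhang, and Solomonik \cite{JZS} developed this
\emph{rank expansion} method for recursive algorithms. For Strassen's algorithm
they obtain $\Omega(n^{\lg7}/M^{\lg3-1})$ without recomputation. They point out
that this is below the bound for the fixed graph, and they raise the extension to
recomputation as a question. Table~\ref{tbl} compares these results with ours.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}\hline
 & Additions & Recomputation & Lower bound \\ \hline\hline
\cite{BDHS} & recursive graph & no & $n^{\lg7}/M^{0.403\ldots}$\\
\cite{BD,NS} & recursive graph & yes & $n^{\lg7}/M^{0.403\ldots}$\\
\cite{JZS} & arbitrary & no & $n^{\lg7}/M^{0.584\ldots}$\\
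Theorem~\ref{thm:main} & arbitrary & yes & $n^{\lg7}/M^{0.403\ldots}$\\ \hline
\end{tabular}
\caption{Sequential lower bounds for Strassen's algorithm, up to constant factors.}
\label{tbl}
\end{table}

\subsection{Communication Costs of Fast Matrix Multiplication}

\subsubsection{Upper bound}
For $M\le n^2$, the depth-first implementation of a fixed scheme moves
$O((n/\sqrt M)^{\omega_0}M)$ words \cite{BDHS}. A communication-optimal parallel
implementation of Strassen's algorithm is given in \cite{CAPS}.

\subsubsection{Lower bound}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $n=2^k$. On a machine with fast memory of size $M$, every program that
performs the $7^k$ multiplications of Strassen's algorithm makes at least
\[
\frac{3}{\sqrt7}\left(\frac{n}{\sqrt M}\right)^{\lg7}M-3M
\]
reads.
\end{theorem}

For $M\le n^2/4$ this matches the upper bound up to a constant factor. The theorem
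also holds for Winograd's variant \cite{Winograd}, for every other
$(2,7)$-scheme, and for trees that use different $(2,7)$-schemes at different
nodes (Comment~\ref{cmt:variants}). Its parallel version needs no assumption of
load balance.

\begin{corollary}\label{cor:par}
Suppose that $p$ processors with local memories of size $M$ together perform the
multiplications of Strassen's algorithm. Then some processor receives at least
\[
\frac{3}{\sqrt7}\left(\frac{n}{\sqrt M}\right)^{\lg7}\frac Mp-3M
\]
words. If each processor starts with at most $M_0$ words, then, whatever the value
of $M$, some processor receives at least $2n^2/p^{2/\lg7}-M_0$ words.
\end{corollary}

The second statement extends the memory-independent bound of \cite{Scaling} to
arbitrary additions and recomputation.

For a general scheme the multiplications alone do not force the bound
(Section~\ref{sec:limit}). It is forced, however, once the program holds the
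subproducts of a single level of the tree.

\begin{theorem}\label{thm:general}
Fix an irredundant $(n_0,m)$-scheme with exponent $\omega_0$, and let $n=n_0^k$.
Let $r$ be the smallest power of $n_0$ with $r^2\ge2M$, and assume $r<n$. Every
program that holds all entries of all subproducts of size $r$ makes at least
\[
\frac12\left(\frac nr\right)^{\omega_0}r^2-M
=\Omega\left(\left(\frac{n}{\sqrt M}\right)^{\omega_0}M\right)
\]
reads.
\end{theorem}

These entries are the values returned by the recursive calls of size $r$. The
theorem therefore applies to every execution of the recursive algorithm, with or
without recomputation. The decoding graph may be disconnected, and a linear
combination may be used in several products.

\begin{corollary}\label{cor:par-general}
If $p$ processors together hold the entries in Theorem~\ref{thm:general}, then
some processor receives at least $\frac1{2p}(n/r)^{\omega_0}r^2-M$ words. If they
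hold the entries of the subproducts of all sizes, and each starts with at most
$M_0$ words, then some processor receives at least
$n^2/(n_0^2\,p^{2/\omega_0})-M_0$ words.
\end{corollary}

\subsection{The Rank Approach}

As in \cite{HK,ITT}, we cut a program into segments with few reads. All values
held in a segment are functions of $O(M)$ words, so their gradients span a space
of dimension $O(M)$. This holds whether or not the values were computed before.
The use of derivatives to bound communication goes back to Abelson \cite{Abelson}.

For Theorem~\ref{thm:main} we must bound the size of a set of multiplications
whose operands have small rank. This is the question studied in \cite{SDH,JZS}.
The bound of \cite{JZS} treats the left operands, the right operands, and the
output coefficients separately, and the exponent $\lg3$ cannot be improved for any
one of them (Comment~\ref{cmt:sharp}). Our main lemma treats the left and right
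operands jointly. It does not involve the outputs at all, which is why
recomputation causes no difficulty.

For Theorem~\ref{thm:general} we follow Bilardi and De~Stefani \cite{BD} in
tracking the outputs of subproblems of size about $\sqrt M$. They combine an
information flow bound inside the subproblems with an analysis of Strassen's
encoding graphs. We replace both steps by one lemma on bilinear forms, which does
not depend on the scheme.

\subsection{Paper organization}

Section~\ref{sec:prelim} defines the ranks we use, and Section~\ref{sec:partition}
relates them to communication. Section~\ref{sec:strassen} proves the rank
inequality for Strassen's algorithm and deduces the Main Theorem.
Section~\ref{sec:other} treats other algorithms, and Section~\ref{sec:open} lists
open problems.

\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$ and $\lg=\log_2$.

\subsection{Operand ranks}

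For a set $S$ of multiplications, let $a(S)$ be the dimension of the span of their
left operands, and let $b(S)$ be the dimension of the span of their right
operands. Let $S_i$ be the part of $S$ below the $i$th child of the root. We
regard $S_i$ as a set of multiplications of that child's subproblem, with the
child's two matrices as indeterminate inputs.

\begin{claim}\label{clm:step}
If the forms $(u_i)_{i\in I}$ of the scheme at the root are linearly independent,
then $a(S)\ge\sum_{i\in I}a(S_i)$. If the forms $(v_i)_{i\in I}$ are linearly
independent, then $b(S)\ge\sum_{i\in I}b(S_i)$.
\end{claim}

\begin{proof}
The space of linear forms in $A$ is the tensor product of the space of forms on
$n_0\times n_0$ matrices with the space of forms on one block. Under this
identification the left operands of $S_i$ span $u_i\otimes U_i$, where
$\dim U_i=a(S_i)$. If the $u_i$, $i\in I$, are independent, then the sum of these
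subspaces over $i\in I$ is direct. The proof for $b$ is the same.
\end{proof}

\subsection{Gradient rank}

For $f\in K$, let $\nabla f\in K^{2n^2}$ be the vector of its formal partial
derivatives with respect to the entries of $A$ and $B$. For $Z\subseteq K$ put
\[
\rho(Z)=\dim_K\operatorname{span}_K\{\nabla f: f\in Z\}.
\]
The gradient of a linear form is its coefficient vector, and the rank of a matrix
over $\F$ does not change over $K$. Left and right operands involve disjoint sets
of variables. Hence we have:

\begin{fact}\label{fct:ab}
If $Z$ contains nonzero scalar multiples of both operands of every multiplication
in $S$, then $\rho(Z)\ge a(S)+b(S)$.
\end{fact}

\section{I/O-Complexity and Rank}\label{sec:partition}

\subsection{The rank of a segment}

A \emph{segment} is a run of consecutive instructions of a program. The values it
holds include those in fast memory when it begins.

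\begin{claim}\label{clm:segment}
Suppose a segment begins with at most $M_0$ words in fast memory and makes at most
$L$ reads. Then the set $Z$ of values it holds satisfies $\rho(Z)\le M_0+L$.
\end{claim}

\begin{proof}
Let $V$ be the $K$-span of the gradients of the initial words and of the words
read. Then $\dim V\le M_0+L$. Constants have gradient zero, and the gradients of
$f\pm g$, $fg$, and $f/g$ are $K$-linear combinations of $\nabla f$ and
$\nabla g$. By induction on the instructions, every value held in the segment has
its gradient in $V$.
\end{proof}

\subsection{The partition argument}

By a \emph{task} we mean a requirement that certain values be in fast memory at
the same moment. Performing a given multiplication is a task, and so is holding a
given value.

\begin{lemma}\label{lem:partition}
Let $L\ge1$ be an integer. Suppose a program completes $T$ distinct tasks, and no
segment with at most $L$ reads completes more than $t$ of them. Then the program
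makes at least $L\,(T/t-1)$ reads.
\end{lemma}

\begin{proof}
Let $IO$ be the number of reads. Cut the program just before reads number
$L+1,2L+1,\dots$. This gives at most $IO/L+1$ segments, each with at most $L$
reads. Every task is completed in at least one of them, so $T\le(IO/L+1)\,t$.
\end{proof}

Claim~\ref{clm:segment} and Lemma~\ref{lem:partition} apply equally to one
processor of a parallel machine, with received words counted as reads. Choosing
$L$ different from $M$ to improve the constant is an idea from \cite{SLLG}.

\section{Rank Expansion of Strassen's Algorithm}\label{sec:strassen}

Throughout this section $\tau=\log_47=1.4036\ldots$. Since $4^4\le7^3$ and
$7^9\le4^{13}$, we have
\begin{equation}\label{eq:tau}
\tfrac43\le\tau\le\tfrac{13}{9}.
\end{equation}

\begin{lemma}[Main Lemma]\label{lem:main}
Every set $S$ of multiplications of Strassen's algorithm, at any depth of
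recursion, satisfies
\[
|S|\le\bigl(a(S)\,b(S)\bigr)^{\tau/2}.
\]
\end{lemma}

Before proving the lemma we derive the communication bounds from it.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:par}]
Let $S$ be the set of multiplications performed in a segment with at most $3M$
reads. By Fact~\ref{fct:ab} and Claim~\ref{clm:segment}, $a(S)+b(S)\le4M$.
Lemma~\ref{lem:main} and the inequality of arithmetic and geometric means give
\[
|S|\le\left(\frac{a(S)+b(S)}2\right)^{\tau}\le(2M)^\tau=\sqrt7\,M^\tau .
\]
Apply Lemma~\ref{lem:partition} with $L=3M$, $t=\sqrt7M^\tau$, and $T=7^k$. As
$7^k/M^\tau=(n/\sqrt M)^{\lg7}$, the theorem follows.

In the parallel case some processor performs a set $S$ of at least $7^k/p$
multiplications. The same argument with $T=7^k/p$ gives the first bound. For the
second, view the whole program of this processor as one segment. If it receives
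$L$ words, then
$M_0+L\ge a(S)+b(S)\ge2|S|^{1/\tau}\ge2n^2/p^{2/\lg7}$.
\end{proof}

\begin{remark}\label{cmt:sharp}
The set of all leaves below a node of size $2^j$ has $|S|=7^j$ and
$a(S)=b(S)=4^j$, so the lemma is sharp. One operand would not suffice. In the
numbering of Appendix~\ref{app}, the set $\{1,3,4\}^k$ has $3^k$ elements and
$a(S)=2^k$. For this set, however, $b(S)=3^k$.
\end{remark}

\subsection{The linear relations of the base case}

The left and right forms of Strassen's scheme satisfy
\begin{equation}\label{eq:relations}
u_1=u_3+u_4=u_2-u_6=u_5-u_7,\qquad
v_1=v_2+v_5=v_7-v_4=v_6-v_3 .
\end{equation}
The pairs of indices in the first chain are the rows of the array
\begin{equation}\label{eq:array}
\begin{pmatrix}\cdot&4&3\\2&\cdot&6\\5&7&\cdot\end{pmatrix},
\end{equation}
and the pairs in the second chain are its columns. Index $1$ is special in
\eqref{eq:relations}, but the property we need holds for every index.

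\begin{claim}\label{clm:array}
For every $e\in[7]$, the other six indices can be placed in the off-diagonal cells
of a $3\times3$ array so that:
\begin{enumerate}
\item[(i)] if $I$ consists of $e$ and one index from each row, then
$(u_i)_{i\in I}$ is linearly independent;
\item[(ii)] if $I$ consists of $e$ and one index from each column, then
$(v_i)_{i\in I}$ is linearly independent.
\end{enumerate}
\end{claim}

\begin{proof}
For $e=1$ take \eqref{eq:array}. For $e\ne1$ take \eqref{eq:array} with the entry
$e$ replaced by $1$.

We prove (i). For each row $\{i,i'\}$ of \eqref{eq:array}, any two of
$u_1,u_i,u_{i'}$ span the third, by \eqref{eq:relations}. Let $U$ be the span of
the four chosen forms. If $e=1$, then $u_1\in U$. Otherwise let $\{e,e'\}$ be the
row of \eqref{eq:array} containing $e$. Then $I$ contains $e$ and one of $1,e'$,
so again $u_1\in U$. In both cases $I$ meets every row of \eqref{eq:array}, so $U$
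contains all seven forms. These span the four-dimensional space of forms on
$2\times2$ matrices. Hence the four chosen forms are independent. The proof of
(ii) is the same, with columns in place of rows.
\end{proof}

\subsection{Estimation of the rank expansion}

We prove Lemma~\ref{lem:main} by induction on the depth. The inductive step is an
inequality for seven pairs of numbers (Claim~\ref{clm:weighted}). To prove it we
set aside the pair with the largest product and arrange the other six by
Claim~\ref{clm:array}. Their total is then estimated at the exponent $2/3$, where
the estimate is a polynomial inequality (Claim~\ref{clm:three}). A comparison in
one variable (Claim~\ref{clm:one}) brings us back to the exponent $\tau/2$.

\begin{claim}\label{clm:three}
Let $\alpha_1,\alpha_2,\alpha_3,\beta_1,\beta_2,\beta_3\ge0$, and put
$\alpha=\sum_i\alpha_i$ and $\beta=\sum_j\beta_j$. Then
\[
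\sum_{i\ne j}(\alpha_i\beta_j)^{2/3}\le6\left(\frac{\alpha\beta}9\right)^{2/3}.
\]
\end{claim}

\begin{proof}
Let $y_j=\beta_j^{1/3}$. H\"older's inequality with exponents $3/2$ and $3$ gives
\[
\sum_i\alpha_i^{2/3}\sum_{j\ne i}y_j^2
\le\alpha^{2/3}\Bigl(\sum_{j<l}(y_j^2+y_l^2)^3\Bigr)^{1/3}.
\]
Expanding, we find
\begin{align*}
8\Bigl(\sum_jy_j^3\Bigr)^2-3\sum_{j<l}(y_j^2+y_l^2)^3
&=\sum_{j<l}\bigl(y_j^6-9y_j^4y_l^2+16y_j^3y_l^3-9y_j^2y_l^4+y_l^6\bigr)\\
&=\sum_{j<l}(y_j-y_l)^4\,(y_j^2+4y_jy_l+y_l^2)\;\ge\;0 .
\end{align*}
Thus $\sum_{j<l}(y_j^2+y_l^2)^3\le\frac83\beta^2$. Finally,
$(8/3)^{1/3}=6/9^{2/3}$.
\end{proof}

\begin{claim}\label{clm:one}
For every $t\ge0$ we have $1+6\min\{1,(t/3)^{4/3}\}\le(1+t)^\tau$.
\end{claim}

\begin{proof}
For $t\ge3$ the right side is at least $4^\tau=7$, and for $t=0$ both sides equal
$1$. On $(0,3]$ consider $g(t)=((1+t)^\tau-1)/t^{4/3}$. Then
$g'(t)=-\psi(t)/t^{7/3}$, where
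\[
\psi(t)=\tfrac43\bigl((1+t)^\tau-1\bigr)-\tau t(1+t)^{\tau-1}.
\]
We have $\psi(0)=0$ and
\[
\psi'(t)=\tau(1+t)^{\tau-2}\Bigl(\tfrac13-\bigl(\tau-\tfrac43\bigr)t\Bigr).
\]
By \eqref{eq:tau}, $\psi'\ge0$ on $[0,3]$. So $\psi\ge0$ there, and $g$ is
nonincreasing. Hence $g(t)\ge g(3)=6/3^{4/3}$, which is the claim.
\end{proof}

\begin{claim}\label{clm:weighted}
Let $a,b,a_1,\dots,a_7,b_1,\dots,b_7\ge0$. Suppose that $\sum_{i\in I}a_i\le a$
whenever $(u_i)_{i\in I}$ is linearly independent, and that
$\sum_{i\in I}b_i\le b$ whenever $(v_i)_{i\in I}$ is linearly independent. Then
\[
\sum_{s=1}^7(a_sb_s)^{\tau/2}\le(ab)^{\tau/2}.
\]
\end{claim}

\begin{proof}
Choose $e$ maximizing $a_eb_e$. If this maximum is $0$, there is nothing to prove.
The statement is homogeneous in $(a,a_1,\dots,a_7)$ and in $(b,b_1,\dots,b_7)$, so
we may assume $a_e=b_e=1$. Then $a_sb_s\le1$ for all $s$.

Take the array of Claim~\ref{clm:array} for $e$. Let $\alpha_i$ be the larger of
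the two values $a_s$ in row $i$, and let $\beta_j$ be the larger of the two values
$b_s$ in column $j$. Put $\alpha=\sum_i\alpha_i$, $\beta=\sum_j\beta_j$, and
$t=\sqrt{\alpha\beta}$. By Claim~\ref{clm:array} and the hypothesis, $a\ge1+\alpha$
and $b\ge1+\beta$. Therefore
\begin{equation}\label{eq:ab}
ab\ge(1+\alpha)(1+\beta)\ge(1+t)^2 .
\end{equation}
Let $s$ be the index in cell $(i,j)$. Since $a_sb_s\le1$ and $\tau/2\ge2/3$,
\[
(a_sb_s)^{\tau/2}\le(a_sb_s)^{2/3}\le\min\{1,(\alpha_i\beta_j)^{2/3}\}.
\]
Sum over the six cells, and apply Claim~\ref{clm:three}, Claim~\ref{clm:one}, and
\eqref{eq:ab} in turn:
\[
\sum_{s=1}^7(a_sb_s)^{\tau/2}
\le1+6\min\{1,(t/3)^{4/3}\}
\le(1+t)^\tau
\le(ab)^{\tau/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
At depth $0$ there is one multiplication, and $|S|=a(S)=b(S)\in\{0,1\}$. At a
larger depth, split $S$ into $S_1,\dots,S_7$. By Claim~\ref{clm:step}, the numbers
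$a=a(S)$, $b=b(S)$, $a_i=a(S_i)$, and $b_i=b(S_i)$ satisfy the hypothesis of
Claim~\ref{clm:weighted}. By induction and that claim,
\[
|S|=\sum_{i=1}^7|S_i|\le\sum_{i=1}^7(a_ib_i)^{\tau/2}\le(ab)^{\tau/2}.\qedhere
\]
\end{proof}

\begin{remark}\label{cmt:variants}
The proof uses the scheme only through Claim~\ref{clm:array}, and it does not need
different nodes to use the same scheme. Appendix~\ref{app} verifies the claim for
Winograd's variant. More generally, a theorem of de~Groote \cite{deGroote} (see
also \cite{Burichenko}) states that every $(2,7)$-scheme arises from Strassen's by
reordering the products, rescaling the forms, and a substitution
$(X,Y)\mapsto(PXQ^{-1},QYR^{-1})$ with $P,Q,R$ invertible. These operations
preserve Claim~\ref{clm:array}. So Lemma~\ref{lem:main}, Theorem~\ref{thm:main},
and Corollary~\ref{cor:par} hold for every recursion tree built from
$(2,7)$-schemes.
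\end{remark}

\section{Other Algorithms}\label{sec:other}

\subsection{``Strassen-like'' Algorithms}

Let $r$ divide $n$, and partition $A$ and $B$ into $r\times r$ blocks. An
\emph{$r$-block form} is an $\F$-linear combination of entries of products of a
block of $A$ with a block of $B$. Theorem~\ref{thm:general} follows from the next
lemma.

\begin{lemma}\label{lem:block}
If $Z$ is a set of at most $r(r+1)$ $r$-block forms that are linearly independent
over $\F$, then $\rho(Z)=|Z|$.
\end{lemma}

\subsubsection{The gradient rank of block forms}

We first prove a statement about spaces of matrices. The perturbation step in its
proof is a classical device from the study of matrix spaces of bounded rank; see
Flanders \cite{Flanders}.

\begin{claim}\label{clm:separate}
Let $\cL$ be a linear space of $\nu\times\nu$ matrices over an infinite field, with
$\dim\cL\le r(r+1)$. Then there are vectors $\xi_1,\dots,\xi_r$ and
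$\eta_1,\dots,\eta_r$ such that the only $G\in\cL$ satisfying $G\eta_l=0$ and
$\xi_l^TG=0$ for all $l\in[r]$ is $G=0$.
\end{claim}

\begin{proof}
Put $\cL_0=\cL$. For $l=1,\dots,r$, choose $\eta_l$ to maximize the dimension of
$\cL_{l-1}\eta_l=\{G\eta_l:G\in\cL_{l-1}\}$. Call this dimension $d_l$, and put
$\cL_l=\{G\in\cL_{l-1}:G\eta_l=0\}$. Then $\dim\cL_l=\dim\cL_{l-1}-d_l$. If
$d_l\ge r+1$ for all $l$, then $\cL_r=0$, and any choice of $\xi_1,\dots,\xi_r$
works.

Otherwise fix $l$ with $d=d_l\le r$, and let $W=\cL_{l-1}\eta_l$. We show that
every $G\in\cL_l$ has its column space in $W$. Suppose instead that
$G\eta\notin W$ for some vector $\eta$. Choose $G_1,\dots,G_d\in\cL_{l-1}$ so that
the vectors $G_i\eta_l$ form a basis of $W$. The $d+1$ vectors
\[
G_1(\eta_l+\varepsilon\eta),\ \dots,\ G_d(\eta_l+\varepsilon\eta),\ G\eta
\]
are independent for $\varepsilon=0$. A nonzero minor is a polynomial in
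$\varepsilon$, so they are also independent for some $\varepsilon\ne0$. Since
$G\eta_l=0$, we have $G\eta=\varepsilon^{-1}G(\eta_l+\varepsilon\eta)$. Thus all
$d+1$ vectors lie in $\cL_{l-1}(\eta_l+\varepsilon\eta)$, contradicting the choice
of $\eta_l$.

As $\dim W\le r$, we can choose $\xi_1,\dots,\xi_r$ so that the only $w\in W$ with
$\xi_i^Tw=0$ for all $i$ is $w=0$. If $G\in\cL$ satisfies all $2r$ conditions, then
$G\in\cL_l$. Its columns lie in $W$ and are annihilated by every $\xi_i^T$, so
$G=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Let $\nu=n^2/r$. For $l\in[r]$, let $x_l$ be the vector of the $\nu$ entries of $A$
that lie in column $l$ of their block, indexed by the block and the row within it.
Let $y_l$ be the vector of the $\nu$ entries of $B$ that lie in row $l$ of their
block, indexed by the block and the column within it. Entry $(i,j)$ of the product
of block $I$ of $A$ with block $J$ of $B$ equals
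$\sum_l(x_l)_{I,i}\,(y_l)_{J,j}$. So every $r$-block form is
\[
f_G=\sum_{l=1}^rx_l^TG\,y_l
\]
for a unique $\nu\times\nu$ matrix $G$ over $\F$, and
\[
\nabla f_G=(Gy_1,\dots,Gy_r,\;G^Tx_1,\dots,G^Tx_r).
\]
The matrices $G$ of the forms in $Z$ are linearly independent over $\F$, and hence
over its algebraic closure. Apply Claim~\ref{clm:separate} to their span over the
algebraic closure. It says that the gradients of the forms in $Z$ are linearly
independent at the point $x_l=\xi_l$, $y_l=\eta_l$. Therefore some
$|Z|\times|Z|$ minor of their Jacobian matrix is a nonzero polynomial, and
$\rho(Z)=|Z|$.
\end{proof}

\begin{corollary}\label{cor:block}
If $r^2\ge2M$, then a program that holds $N$ linearly independent $r$-block forms
makes at least $N/2-M$ reads.
\end{corollary}

\begin{proof}
By Claim~\ref{clm:segment}, the values held in a segment with at most $M$ reads
have gradient rank at most $2M$. Since $2M+1\le r(r+1)$, Lemma~\ref{lem:block}
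shows that the segment cannot hold $2M+1$ of the $N$ forms. Apply
Lemma~\ref{lem:partition} with $L=M$, $t=2M$, and $T=N$.
\end{proof}

\subsubsection{The communication costs of ``Strassen-like'' algorithms}

It remains to find many independent block forms. In the next claim each node may
use its own scheme. An \emph{antichain} is a set of nodes none of which is an
ancestor of another.

\begin{claim}\label{clm:independent}
Let $\cC$ be an antichain in a recursion tree all of whose schemes are
irredundant. Then the entries of the subproducts of the nodes in $\cC$ are
linearly independent. If $r$ divides the size of every node in $\cC$, then these
entries are $r$-block forms.
\end{claim}

\begin{proof}
We use induction on the height of the tree. If $\cC$ consists of the root, the
entries of $AB$ are independent because they involve disjoint sets of monomials.
Otherwise, identify the bilinear forms in $(A,B)$ with the tensor product of the
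bilinear forms on two $n_0\times n_0$ matrices and the bilinear forms on two
blocks. An entry arising at or below the $i$th child is then
$(u_iv_i)\otimes g$, where $g$ is the same entry viewed as a form in that child's
inputs. A linear relation among the entries reads
$\sum_i(u_iv_i)\otimes g_i=0$. By irredundancy every $g_i$ is zero. By induction,
applied to each child, all coefficients of the relation vanish.

The two matrices at a node of size $q$ are linear combinations of the $q\times q$
blocks of $A$ and of $B$. So the entries of its subproduct are $q$-block forms. If
$r$ divides $q$, every $q$-block form is an $r$-block form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general} and Corollary~\ref{cor:par-general}]
There are $(n/r)^{\omega_0}$ nodes of size $r$. By Claim~\ref{clm:independent},
their subproducts supply $N=(n/r)^{\omega_0}r^2$ linearly independent $r$-block
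forms. Corollary~\ref{cor:block} gives at least $N/2-M$ reads. We have
$2M\le r^2<2n_0^2M$, and $(n/r)^{\omega_0}\ge m\ge4$ because $r<n$. Hence
\[
\frac N2-M\ge\frac34\left(\frac nr\right)^{\omega_0}M
\ge\frac34\,(\sqrt2\,n_0)^{-\omega_0}\left(\frac n{\sqrt M}\right)^{\omega_0}M .
\]
In the parallel case some processor holds at least $N/p$ of the forms, and
Corollary~\ref{cor:block} applies to it.

For the memory-independent bound, suppose that no processor receives more than $L$
words, and put $D=M_0+L\ge1$. Let $q$ be the smallest power of $n_0$ with
$q^2\ge D$, so that $D>(q/n_0)^2$. If $q>n$, then $D>n^2$ and we are done.
Otherwise Claim~\ref{clm:segment} and Lemma~\ref{lem:block} show that each
processor holds at most $D\le q^2$ of the $(n/q)^{\omega_0}q^2$ entries of the
subproducts of size $q$. Thus $p\ge(n/q)^{\omega_0}$, and
$D>n^2/(n_0^2\,p^{2/\omega_0})$.
\end{proof}

\begin{remark}
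The classical $(2,8)$-scheme is irredundant, so the same proof gives
$\Omega(n^3/\sqrt M)$ for the recursive classical algorithm. For a redundant
scheme, Theorem~\ref{thm:general} applies to a maximal independent subfamily of
its products. It does not count the redundant products. The bound of \cite{BDHS}
does count them, when the decoding graph is connected and nothing is recomputed.
\end{remark}

\subsection{Non-uniform, Non-stationary Algorithms}

Algorithms that choose a scheme separately at each node were left open in
\cite[Section~5.3]{BDHS}. De~Stefani \cite{DS} treated mixtures of fast
$2\times2$ schemes with the classical algorithm.
Claim~\ref{clm:independent} and Corollary~\ref{cor:block} give the following bound
for schemes of any size.

\begin{corollary}\label{cor:nonuniform}
Consider a recursion tree with an arbitrary irredundant scheme at each node. Let
$r^2\ge2M$, and let $\cC$ be an antichain of nodes whose sizes $q_s$, $s\in\cC$,
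are divisible by $r$. Suppose that, for every $s\in\cC$, a program holds a basis of
the span of the entries of the subproduct of $s$. Then it makes at least
$\frac12\sum_{s\in\cC}q_s^2-M$ reads.
\end{corollary}

Nothing is assumed about how the subproducts in $\cC$ are computed, so the
algorithm may switch to any other method below $\cC$. Since any basis is allowed,
the corollary also covers the alternative basis algorithms of Karstadt and
Schwartz \cite{KS}, whose recursive calls return invertible linear transforms of
the subproducts.

\subsection{Algorithms That Gain from Regrouping}\label{sec:limit}

Theorem~\ref{thm:general} assumes more about the program than
Theorem~\ref{thm:main} does. Some such assumption is necessary.

\begin{claim}\label{clm:limit}
There is an irredundant scheme with $\omega_0<3$ for which, when $M\le n$, a
program can perform all the multiplications and compute $AB$ while moving only
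$O(n^{\omega_0}/\sqrt M)$ words. This is smaller than
$(n/\sqrt M)^{\omega_0}M$ by a factor of order $M^{(3-\omega_0)/2}$.
\end{claim}

\begin{proof}
Take one step of Strassen's scheme followed by one step of the classical
$(2,8)$-scheme. This is a $(4,56)$-scheme with $\omega_0=\log_456<3$. Strassen's
scheme is irredundant, since six products do not suffice \cite{Winograd}. A tensor
product of independent families is independent, so the $(4,56)$-scheme is
irredundant too.

Let $n=4^k$. Permute the $2k$ bits of every row and column index so that the bits
split by Strassen steps come first. The multiplications become those of $k$
Strassen steps followed by $7^k$ classical products of size $2^k$. Since
$\sqrt M\le2^k$, blocking computes each classical product with $O(8^k/\sqrt M)$
transfers. The additions of the Strassen steps take $O(7^k4^k)$ transfers in all.
The total is $O(56^k/\sqrt M)$.
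\end{proof}

\section{Conclusions and Open Problems}\label{sec:open}

The multiplications of Strassen's algorithm determine its communication cost up to
a constant factor. For every irredundant scheme, the subproducts of one level of
the recursion do the same. Neither statement depends on a computation graph or
excludes recomputation. Both concern algorithms, and neither is a lower bound for
the problem of matrix multiplication.

\subsection{Other base cases}
The proof of Theorem~\ref{thm:main} gives a tight bound for any scheme that
satisfies the analogue of Claim~\ref{clm:weighted} with $\tau=\omega_0/2$. This is
a single inequality in finitely many variables. By Claim~\ref{clm:limit}, it fails
for some schemes. Does it hold for every scheme that uses the minimum number of
multiplications for its size?

\subsection{Hybrid algorithms}
Suppose that Strassen's recursion stops at a size that grows with $M$, and that
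the classical algorithm is used below it. We do not know a tight bound for such
hybrids when both arbitrary additions and recomputation are allowed. We also do
not know whether the divisibility condition in Corollary~\ref{cor:nonuniform} can
be replaced by $q_s\ge r$.

\subsection{The leading constant}
The constant $3/\sqrt7$ accounts only for bringing the operands into fast memory.
It ignores the cost of forming them and of accumulating the products. The optimal
constant for a complete implementation remains open.

\appendix

\section{Strassen's Scheme and Winograd's Variant}\label{app}

The forms of the two schemes are as follows.
\[
\begin{array}{c|ll|ll}
 &\multicolumn{2}{c|}{\text{Strassen}}&\multicolumn{2}{c}{\text{Winograd}}\\
i&u_i&v_i&u_i&v_i\\\hline
1&X_{11}+X_{22}&Y_{11}+Y_{22}&X_{11}&Y_{11}\\
2&X_{21}+X_{22}&Y_{11}&X_{12}&Y_{21}\\
3&X_{11}&Y_{12}-Y_{22}&X_{11}+X_{12}-X_{21}-X_{22}&Y_{22}\\
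4&X_{22}&Y_{21}-Y_{11}&X_{22}&Y_{11}-Y_{12}-Y_{21}+Y_{22}\\
5&X_{11}+X_{12}&Y_{22}&X_{21}+X_{22}&Y_{12}-Y_{11}\\
6&X_{21}-X_{11}&Y_{11}+Y_{12}&X_{21}+X_{22}-X_{11}&Y_{11}-Y_{12}+Y_{22}\\
7&X_{12}-X_{22}&Y_{21}+Y_{22}&X_{11}-X_{21}&Y_{22}-Y_{12}
\end{array}
\]
With $P_i=u_iv_i$, Strassen's scheme gives
\[
XY=\begin{pmatrix}
P_1+P_4-P_5+P_7&P_3+P_5\\
P_2+P_4&P_1-P_2+P_3+P_6
\end{pmatrix}.
\]
The forms of Winograd's variant satisfy
\[
u_6=u_5-u_1=u_2-u_3=u_4-u_7,\qquad v_6=v_2+v_4=v_1+v_7=v_3-v_5 .
\]
So the proof of Claim~\ref{clm:array} applies to it, with index $6$ in the role of
index $1$ and with the array
\[
\begin{pmatrix}\cdot&1&5\\2&\cdot&3\\4&7&\cdot\end{pmatrix}.
\]

\end{document}
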